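\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Expansion velocity as a certificate of
Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a strongly attractive, spin-imbalanced one-dimensional Fermi gas
released from a box. We show that the root-mean-square expansion velocity
certifies FFLO pair correlations in the initial state, without any assumption
about that state. If the squared velocity exceeds its minimum by a fraction
$\delta$, the pair correlation function is within $O(\delta^{1/2-\eta})$ of the
FFLO one, for any $\eta>0$, at every distance and uniformly in the particle
number. The exponent $1/2$ is optimal. The pair momentum distribution then has
peaks at the FFLO momentum, with a height that grows as $\ln(1/\delta)$. The
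certificate extends to large finite attraction, again uniformly in the system
size. In contrast, the front of the unpaired atoms can move identically in the
FFLO state and in a thermal state with no pair coherence.
\end{abstract}

\maketitle

Releasing a gas and imaging it is the simplest measurement in a cold-atom
laboratory. In one dimension (1D) the atoms keep colliding as they expand. If the
gas is integrable, their final velocities are set by the Bethe rapidities
\cite{Sutherland}, as has been observed for bosons \cite{Wilson}. It is less clear
whether such velocities can prove that the gas was coherent. This matters for the
Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state \cite{FFLO}. Its density profiles
have been measured in arrays of tubes \cite{Liao}, but its defining property is a
modulated pair coherence.

In the 1D FFLO ground state the pair correlation function decays as a power and
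oscillates with wave vector $q=k_{F\uparrow}-k_{F\downarrow}$
\cite{Feiguin,LeeGuan,Cui}. Kajala, Massel and T\"orm\"a \cite{KMT} found in
simulations of the attractive Hubbard chain that the front of the unpaired atoms
moves with velocity $2J\sin q$, and proposed this as a signature. Later work
examined the expanding spin density \cite{Lu}, showed that the FFLO momentum peaks
disappear during the expansion \cite{Bolech}, and related the final velocities to
the rapidities \cite{Bolech,Mei}. These studies start from a given state and
predict its expansion. An unambiguous signature needs the converse: every state
that produces the signal must have FFLO correlations. In this letter we prove
such a converse. The signal is the root-mean-square (rms) velocity of the whole
cloud. We also show that the converse fails for the front velocity.

We use the Gaudin-Yang Hamiltonian \cite{GY}, which describes the tubes of
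Ref.~\cite{Liao} and the dilute Hubbard chain:
\begin{equation}
H=-\sum_i\partial_i^2
-2c\sum_{i\in\uparrow,\,j\in\downarrow}\delta_D(x_i-x_j),\qquad c>0 .
\end{equation}
Here $\delta_D$ is the Dirac function and $\hbar=2m=1$. Initially
$N=N_\uparrow+N_\downarrow$ atoms occupy the box $[0,L]$, and lengths are chosen
so that $N/L=1$. The polarization $P=(N_\uparrow-N_\downarrow)/N$ satisfies
$0<P<1$. The densities of excess atoms and pairs are $n_1=P$ and $n_2=(1-P)/2$.
We write $k_a=\pi n_a$, so that $q=k_1$. The state is otherwise arbitrary. It need
not be thermal, stationary, homogeneous or Gaussian.

A pair has binding energy $c^2/2$ and wave function
$\varphi(y)=\sqrt{c/2}\,e^{-c|y|/2}$. The pair field and its correlation function
are
\begin{align}
b(x)&=\psi_\downarrow(x)\int dy\,\varphi(y-x)\psi_\uparrow(y),\\
C(r)&=\frac1L\int dx\,\langle b^\dagger(x)b(x+r)\rangle .
\end{align}
The Fourier transform of $C(r)$ is the pair momentum distribution.

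After the walls are removed, the squared radius of the cloud grows as $v^2t^2$,
which defines the rms velocity $v$. Let $N_b$ be the mean number of minority atoms
that emerge unbound, and put $H'=H+c^2N_\downarrow/2$. Energy conservation gives
\begin{equation}
\langle H'\rangle=\tfrac14Nv^2+\tfrac12c^2N_b .
\label{energy}
\end{equation}
This is never smaller than $Le_0$, where $e_0=\pi^2(n_1^3/3+n_2^3/6)$ (see
supplementary material). The quantity to be measured is therefore
\begin{equation}
\delta=\frac{v^2+2c^2N_b/N}{v_0^2}-1\ \ge0,\qquad v_0^2=4e_0 .
\label{delta}
\end{equation}
When no pairs are broken, $\delta=v^2/v_0^2-1$. In laboratory units, with total
density $n$,
\[
v_0^2=\frac13\Big(\frac{\pi\hbar n}{m}\Big)^2\Big[P^3+\frac{(1-P)^3}{16}\Big].
\]

For $c\to\infty$ the excess atoms become free fermions $f_1$ and the pairs become
impenetrable bosons, equivalent to free fermions $f_2$ \cite{Girardeau,Oelkers}.
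The wave function also changes sign when a pair passes an atom \cite{Baur}. Hence
\begin{align}
H'&\to\sum_{a=1,2}\frac1a\int dx\,\partial f_a^\dagger\,\partial f_a ,
\label{limitH}\\
b^\dagger(x)b(x+r)&\to f_2^\dagger(x)\,(-1)^{N_I}f_2(x+r),
\label{string}
\end{align}
where $N_I$ counts the fermions of both kinds in $I=[x,x+r]$. We call this the
two-gas model. In its infinite-volume ground state the correlation function is
\begin{equation}
C_0(r)=\det(1-2\mathcal K_{q|r|})\;g_{\rm TG}(r).
\end{equation}
Here $\mathcal K_x$ is the kernel $\sin(y-y')/\pi(y-y')$ on $[0,x]$, and
$g_{\rm TG}$ is the Tonks-Girardeau density matrix at density $n_2$ \cite{Lenard}.

The asymptotics of both factors are known. The first is
$(2/\pi)\rho_\infty(qr)^{-1/2}[\cos qr+O(1/r)]$ \cite{FH}. The second is
$n_2\rho_\infty(k_2r)^{-1/2}[1+O(r^{-2})]$ \cite{VT}. The constant is
$\rho_\infty=G(3/2)^4/\sqrt2\approx0.924$, with $G$ the Barnes function. Thus
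\begin{equation}
C_0(r)=\alpha\frac{\cos qr}{|r|}+O(r^{-2}),\quad
\alpha=\frac{2\rho_\infty^2}{\pi^2}\sqrt{\frac{n_2}{n_1}} ,
\label{asym}
\end{equation}
in agreement with the exponent of Ref.~\cite{LeeGuan}.

Our main result is the following. For every $0<\eta<1/2$ there is a constant $K$,
depending only on $P$ and $\eta$, such that \emph{every state of the two-gas
model, in a box of any length, obeys}
\begin{equation}
|C(r)-C_0(r)|\le K\delta^{1/2-\eta}\quad\text{for all }r .
\label{main}
\end{equation}
The proof is in the supplementary material and does not use Eq.~(\ref{asym}). The
right-hand side does not grow with $r$, although the operator (\ref{string})
involves every particle between the two points. The signal decays as $1/r$, so the
FFLO oscillations are certified out to distances of order $\delta^{-1/2+\eta}$.

The same conclusion can be stated in momentum space. The pair momentum
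distribution at resolution $1/R$ is
$n_R(k)=\int_{-R}^{R}dr\,(1-|r|/R)e^{-ikr}C(r)$. For
$1\le R\le\delta^{-1/2+\eta}$, replacing $C$ by $C_0$ changes it by at most $K$.
Inserting Eq.~(\ref{asym}) gives
\begin{equation}
n_R(k)=\alpha\sum_\pm\ln\Big(1+\frac1{|k\mp q|+1/R}\Big)+O(1),
\label{peak}
\end{equation}
uniformly in $k$ and in the state. At the finest allowed resolution the peaks at
$\pm q$ have height $\alpha(\frac12-\eta)\ln(1/\delta)+O(1)$ above a bounded
background.

These exponents cannot be improved, apart from $\eta$. Take the ground state of a
large box and give every pair the momentum $p$. Then $\delta=n_2p^2/2e_0$ and
$C(r)=e^{ipr}C_0(r)$, so the deviation at fixed $r$ is of order $\sqrt\delta$.
Averaging over a Gaussian distribution of $p$ with variance $\sigma^2$ gives
\begin{equation}
C(r)=e^{-\sigma^2r^2/2}C_0(r),\qquad \delta=n_2\sigma^2/2e_0 .
\label{boost}
\end{equation}
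No test based on $\delta$ can therefore certify coherence beyond a distance of
order $\delta^{-1/2}$.

The certificate also holds at finite attraction. \emph{For every
$0<\delta_0\le1$ there is a coupling $c_0$, independent of $L$, such that for
$c\ge c_0$ every state of the Gaudin-Yang gas with $\delta\le\delta_0$ obeys}
\begin{equation}
|C(r)-C_0(r)|\le K\delta_0^{1/2-\eta}\quad\text{for }|r|\le\delta_0^{-1/2}.
\label{finite}
\end{equation}
Again $K$ depends only on $P$ and $\eta$. Equation (\ref{peak}) follows with
$\delta_0$ in place of $\delta$. The thermodynamic limit may thus be taken at
fixed $c$. A cold gas passes the test, since interactions, temperature and the
walls contribute $O(1/c)$, $O(T^2)$ and $O(1/N)$ to $\delta$ \cite{Review}.

Using the energy as a witness is an established idea for entanglement
\cite{Dowling} and for ground-state fidelity \cite{Witness}. Fidelity witnesses
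need a total excess energy below the finite-size gap, which here means a relative
excess of order $N^{-2}$. The trace-distance bounds of Ref.~\cite{Bittel} likewise
concern the whole state. In Eq.~(\ref{main}), $\delta$ stays fixed as
$N\to\infty$, so the state may contain extensively many excitations.

The mechanism is a competition between two powers. An excitation of size $t$ near
one of the points $x$, $x+r$ costs an energy density of order $t^{-2}$. Its
amplitude is therefore at most about $t\sqrt\delta$. If all smaller excitations
are absent, the remaining ground-state fluctuations reduce its effect on the
operator (\ref{string}) by about $1/t$. Each octave of scales then contributes
about $\sqrt\delta$. The proof makes these statements precise.

Could the front of the unpaired atoms serve the same purpose? Reference \cite{KMT}
tested it against states in which both pairs and atoms are localized. The
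difficulty lies with states in which only the pairs are disordered. One example is
Eq.~(\ref{boost}) with $\sigma\gg q$. Coherence is then lost before the first FFLO
node, while the unpaired cloud is unchanged at all times.

There is also an equilibrium example in the Hubbard chain. Let $U\to-\infty$ at
fixed box size, hopping $J$ and temperature $T$, so that $J^2/|U|\ll T$. Every
minority atom then sits on a doubly occupied site. Order the creation operators by
spin and then by position, which makes all hopping amplitudes equal to $-J$. The
allowed hops exchange an unpaired atom with an adjacent empty or doubly occupied
site. They preserve the sequence of empty and doubly occupied sites. As in
Ref.~\cite{Ogata}, the Hamiltonian is that of free fermions times the identity on
sequences.

The Gibbs state is therefore a free-fermion Gibbs state times the uniform mixture
of sequences. This is the attractive counterpart of the spin-incoherent gas
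\cite{CZ}. Moving a pair from site $j$ to site $i\ne j$ changes the sequence, so
\begin{equation}
\langle c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}
c_{j\downarrow}c_{j\uparrow}\rangle=0\qquad(i\neq j),
\end{equation}
and the pair momentum distribution is flat. If we now let $T/J\to0$, the unpaired
atoms fill a Fermi sea up to $q$. They expand exactly as in the FFLO ground state,
with front velocity $2J\sin q$ for $q<\pi/2$. The front and its dependence on
polarization thus measure the degeneracy of the unpaired atoms. The rms velocity
in Eq.~(\ref{delta}) constrains the pairs as well.

Our proof covers a box and strong attraction. It does not treat a harmonic trap or
weak attraction. We have not evaluated $K$ or $c_0$, so the result fixes the
scaling of the certificate but gives no numerical threshold for a particular
experiment.

In summary, the length of the box, the atom numbers and the expansion data in
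Eq.~(\ref{delta}) determine the pair correlation function of a strongly attractive
gas, up to an error with the optimal exponent. A gas that expands at nearly the
minimal rms velocity must have had FFLO correlations, however it was prepared.

\section{Supplementary Material}

\section{Input from the Gaudin-Yang solution}

We use three standard consequences of the Bethe ansatz
\cite{GY,Yang68,Takahashi,Oelkers}.

(i) The pair is the only bound state, and a released gas separates into free atoms
and pairs. Each atom with final velocity $v_i$ contributes $v_i^2/4$ to the energy,
and each pair contributes a further $-c^2/2$. This gives Eq.~(\ref{energy}).

(ii) For $N_\uparrow\ge N_\downarrow$, the ground-state density of $H'$ in the
thermodynamic limit is $\int k^2\rho_1\,dk+\int2\lambda^2\rho_2\,d\lambda$. The
root densities are nonnegative and have integrals $n_1$ and $n_2$. On their
supports they obey
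\[
\rho_1=\tfrac1{2\pi}-a_1*\rho_2,\qquad
\rho_2=\tfrac1\pi-a_1*\rho_1-a_2*\rho_2 ,
\]
with positive Lorentzian kernels $a_1,a_2$. Hence $\rho_1\le1/2\pi$ and
$\rho_2\le1/\pi$, and the energy density is at least $e_0$. Copies of a hard-wall
state placed side by side form a trial state for the infinite system, so
$H'\ge Le_0$ in every box. Exchanging the spins if necessary, in a box of length
$\ell$ we get, for every $c$,
\begin{equation}
H'\ge\frac{N^3}{K\ell^2}+\frac{c^2}2\max(N_\downarrow-N_\uparrow,0).
\label{LT}
\end{equation}
Here and below $K$ denotes constants that depend at most on $P$ and $\eta$.

(iii) Fix the box, the atom numbers and an energy $\Lambda$. For large $c$, the
eigenstates with $H'\le\Lambda$ contain $N_\downarrow$ pairs. The scattering
factors are $(k-\lambda+ic/2)/(k-\lambda-ic/2)$ for an atom and a pair, and
$(\lambda-\lambda'+ic)/(\lambda-\lambda'-ic)$ for two pairs. Both tend to $-1$.
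Outside collision regions of size $1/c$, the wave function becomes a product of
pair wave functions, two Slater determinants, and the signs of all atom-pair and
pair-pair separations.

Consequently the subspace $H'\le\Lambda$ maps isometrically into the two-gas
model. The matrix elements of $H'$ and of $\int dx\,b^\dagger(x)b(x+r)$ converge
to those given by Eqs.~(\ref{limitH}) and (\ref{string}). By scaling, the
convergence is uniform for box lengths in a compact subset of $(0,\infty)$. We
assume no uniformity in the atom number.

The next three sections concern the two-gas model. Consider a state confined to
$[0,L]$ that commutes with the numbers $N_1$ and $N_2$. Its momentum occupations
$\nu_a(k)=L^{-1}\langle f_a^\dagger(k)f_a(k)\rangle$ lie in $[0,1]$. With
$\varepsilon_a(k)=|k^2-k_a^2|/a$, define
\begin{align}
\mathcal E&=\sum_a\int\frac{dk}{2\pi}\,\varepsilon_a(k)\,
\big|\nu_a(k)-\one_{|k|<k_a}\big|\nonumber\\
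&=\frac{\langle H'\rangle}L-e_0
-\sum_a\frac{k_a^2}a\Big(\frac{\langle N_a\rangle}L-n_a\Big).
\label{E}
\end{align}
We shall prove that
\begin{equation}
\sup_r|C(r)-C_0(r)|\le K\mathcal E^{1/2-\eta}\quad\text{if }\mathcal E\le2e_0 .
\label{goal}
\end{equation}
For $N_a=n_aL$ we have $\mathcal E=e_0\delta$. This gives Eq.~(\ref{main}), since
the case $\delta>2$ follows from $|C|,|C_0|\le n_2$.

\section{Soft and hard modes}

One-body operators act on $L^2(\mathbb R)\otimes\mathbb C^2$, where the second
factor labels $a$. We write $\Pi=\Pi_-$ for the projector on the two Fermi seas,
$\Pi_+=1-\Pi$, and $\one_Y$ for the projector on a set $Y$. The trace and
Hilbert-Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. The many-body operator
$\Gamma(u)$ applies $u$ to every particle, and $d\Gamma(u)$ is the sum of $u$ over
the particles.

Fix $x$ and $r\ge0$, which suffices because $C(-r)=C(r)^*$. Let
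$0\le\zeta(k)\le1$ be smooth, compactly supported, and equal to $1$ for
$|k|\le2k_2$. Let $e_y$ be the pair mode with Fourier transform
$\zeta(k)e^{-iky}$. We first study the bounded operator
\begin{equation}
O_x=f^\dagger(e_x)\,V f(e_{x+r}),\qquad V=\Gamma(1-2\one_I).
\end{equation}
Its value in the Fermi sea is exactly $C_0(r)$. Put
\begin{equation}
W=\Gamma(u),\qquad u=1-2\one_I+|z\rangle\langle z| .
\end{equation}
Normal ordering gives $W=V+f^\dagger(z)Vf(z)$. By the polarization identity, $O_x$
is a fixed linear combination of the four operators $W$ with
$z=e_x+i^je_{x+r}$, $j=0,\dots,3$. Each is Hermitian, has norm at most $K$, and
has the Fermi-sea value $W_0=\det[1+(u-1)\Pi]$.

We measure the excitation energy near the endpoints of $I$ with the weight
\[
w(y)=\big(1+\mathrm{dist}(y,\{x,x+r\})\big)^{-1-\eta}.
\]
It satisfies $\int w\le4/\eta$ for every $r$. Define
$A_\pm=w^{1/2}\varepsilon^{1/2}\Pi_\pm$, $h_\pm=A_\pm^\dagger A_\pm$, and
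\begin{equation}
D_x=d\Gamma(h_+)+\Tr h_--d\Gamma(h_-)\ \ge0 .
\end{equation}
The operator $h_-$ is trace class. Thus $D_x$ is well defined, and it weights
particles with $h_+$ and holes with $h_-$.

For $t\ge1$ let $\kappa=t^{-2-2\eta}$, and let $s$ be the spectral projector of
$h_++h_-$ on $[0,\kappa]$. It commutes with $\Pi$. We call the modes in its range
soft, and the others hard. Only finitely many hard modes lie inside the Fermi
seas. Let $Q_t$ project on the many-body states in which all hard modes have their
Fermi-sea occupation. Then
\begin{equation}
1-Q_t\le t^{2+2\eta}D_x,\qquad Q_{t'}\le Q_t\quad(t'\ge t).
\label{markov}
\end{equation}

The soft modes have little weight near the endpoints. If all points of $Y$ are
within a distance $t$ of an endpoint, then
\begin{equation}
\|s\one_Y\|_2^2\le K|Y|/t,\qquad \|sz\|^2\le K/t .
\label{leak}
\end{equation}
To prove this, take $y$ within a distance $t$ of an endpoint and consider a mode
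$\zeta(k)e^{-iky}$ of either species. Let $\xi(k)$ be a smooth cutoff that equals
$1$ near $\pm k_a$ and varies on a scale proportional to $1/t$. The part
$\xi\zeta e^{-iky}$ has squared norm at most $K/t$.

The rest is $\sum_\pm A_\pm^\dagger g_\pm$, where
\[
g_\pm(y')=w(y')^{-1/2}\check m_\pm(y'-y),\quad
m_\pm=(1-\xi)\zeta\,\Pi_\pm\varepsilon^{-1/2},
\]
and $\check m$ is the inverse Fourier transform. The functions $m_\pm(k)$ are
smooth, with $\|m_\pm\|^2\le K\ln2t$ and $\|m_\pm'\|^2\le Kt^2$. Moreover
\[
w(y')^{-1}\le Kt^{1+\eta}\big(1+|y'-y|^2/t^2\big).
\]
Plancherel's identity gives $\|g_\pm\|^2\le Kt^{1+\eta}\ln2t$. Since
$\|A_\pm s\|^2\le\kappa$, we obtain
$\|sA_\pm^\dagger g_\pm\|^2\le\kappa\|g_\pm\|^2\le K/t$.

This proves the second bound in Eq.~(\ref{leak}). The estimates remain uniform
when the cutoff $\zeta$ is removed, because $1/\varepsilon$ is integrable at
infinity. Integrating over $y\in Y$ then proves the first bound.

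\section{Pair correlations without hard excitations}

In this section we show that, for all $r\ge0$ and $t\ge1$,
\begin{equation}
\|Q_t(W-W_0)Q_t\|\le Kt^{-1+\eta}.
\label{key}
\end{equation}

It is enough to consider Slater determinants. Let the subscript $F$ denote the
filled hard modes. On the Fock space of the soft modes,
\[
Q_tWQ_t=\det(u_{FF})\,\Gamma\big(u_{ss}-u_{sF}u_{FF}^{-1}u_{Fs}\big).
\]
The argument of $\Gamma$ is Hermitian. The extreme expectation values are
therefore approached by Slater determinants built from its spectral subspaces. If
$u_{FF}$ is singular, the same conclusion follows by continuity in $u$ at each
particle number.

A Slater determinant in the range of $Q_t$ has a one-body projector $\gamma$ with
\begin{equation}
\gamma-\Pi=s(\gamma-\Pi)s,\qquad\|\gamma-\Pi\|\le1 .
\label{gamma}
\end{equation}
Write $u-1=Z^\dagger\Sigma Z$, with $Z\phi=(\one_I\phi,\langle z|\phi\rangle)$ and
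$\Sigma=\mathrm{diag}(-2,1)$. The expectation value of $W$ is then
\begin{equation}
d(\gamma)=\det(1+\Sigma Z\gamma Z^\dagger)=\det(M_\gamma\oplus1+X_\gamma).
\end{equation}
Here $M_\gamma$ is the compression of $1-2\gamma$ to $I$. The matrix $X_\gamma$
consists of one row and one column, and $\|X_\gamma\|_1\le K$. Also $d(\Pi)=W_0$.

We need a determinant bound that tolerates zero eigenvalues. Let $0<\theta<1$, and
let $M$ be a Hermitian contraction with $1-M$ trace class. Put
$\tilde M=\max(|M|,\theta)$ and $\Delta(M)=\det\tilde M$. Then
\begin{equation}
|\det(M+X)|\le\Delta(M)\,e^{\|X\|_1/\theta}.
\label{det}
\end{equation}
Indeed, $M+X=\tilde M(\tilde M^{-1}M+\tilde M^{-1}X)$, and $\tilde M^{-1}M$ is a
contraction. The $j$th singular value of the bracket is at most
$1+\sigma_j(X)/\theta$, where $\sigma_j$ denotes singular values. Taking the
product gives Eq.~(\ref{det}).

The theorem of Landau and Widom \cite{LW} states that, for each species and fixed
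$0<\nu<1$, the number of eigenvalues of $\one_I\Pi\one_I$ above $\nu$ is
\[
\frac{k_ar}\pi+\frac{\ln r}{\pi^2}\ln\frac{1-\nu}\nu+o(\ln r).
\]
The eigenvalue density inside $(0,1)$ is thus $\ln r/[\pi^2\nu(1-\nu)]$. For the
two species together we use
\[
-\frac2{\pi^2}\int_0^1\frac{\ln|1-2\nu|}{\nu(1-\nu)}\,d\nu=1 .
\]
Every eigenvalue contributes a nonnegative amount to $-\ln\Delta$. Approximating
the integral by Riemann sums, and fixing a small $\theta$ that depends on $\eta$,
we get
\begin{equation}
-\ln\Delta(M_\Pi)\ge(1-\eta/2)\ln(1+r)-K .
\label{LW}
\end{equation}

\emph{The case $r<t$.} By Eqs.~(\ref{leak}) and (\ref{gamma}),
\[
\|\Sigma Z(\gamma-\Pi)Z^\dagger\|_1\le2\|sZ^\dagger\|_2^2\le K(1+r)/t .
\]
Consider the entire function $\tau\mapsto d(\Pi+\tau(\gamma-\Pi))$ on the disc
$|\tau|\le2t/(1+r)$, which contains $\tau=1$. Equations (\ref{det}) and (\ref{LW})
bound it there by $K(1+r)^{-1+\eta}$. The Schwarz lemma gives
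\[
|d(\gamma)-d(\Pi)|\le K(1+r)^\eta/t\le Kt^{-1+\eta}.
\]

\emph{The case $r\ge t$.} We show that $d(\gamma)$ and $d(\Pi)$ are both small.
Since $\gamma$ is a projector, $1-M_\gamma^2=B_\gamma B_\gamma^\dagger$ with
$B_\gamma=2\one_I\gamma(1-\one_I)$. Hence
\[
\Delta(M_\gamma)=e^{-\mathcal N(B_\gamma)^2},\qquad
\mathcal N(B)^2=\sum_j\Phi(\sigma_j(B))^2,
\]
where $\Phi(\sigma)=[-\frac12\ln\max(1-\sigma^2,\theta^2)]^{1/2}$. The function
$\Phi$ is nondecreasing and Lipschitz. Thus $\mathcal N$ cannot increase when rows
or columns of $B$ are deleted. By Mirsky's inequality for singular values
\cite{Bhatia}, it also satisfies
\[
|\mathcal N(B)-\mathcal N(B')|\le K\|B-B'\|_2 .
\]

We modify $B_\gamma$ in three steps. First we keep only the rows and columns within
$t/2$ of an endpoint of $I$. Second we replace $\gamma$ by $\Pi$, which costs at
most $K$ in Hilbert-Schmidt norm by Eqs.~(\ref{leak}) and (\ref{gamma}). Third we
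delete the entries that connect different endpoints. These have $|y-y'|\ge t/2$
and $|\Pi(y,y')|\le1/\pi|y-y'|$, so this again costs at most $K$.

What remains is a direct sum $B_*$ of two blocks, one at each endpoint. Its
singular values do not depend on $r$. Now let $B^{(t)}$ denote $B_\Pi$ for an
interval of length exactly $t$. It differs from $B_*$ only in entries with
$|y-y'|\ge t/2$, so
\[
\|B^{(t)}-B_*\|_2^2\le Kt\int_{t/2}^\infty\frac{dy}{y^2}\le K .
\]
It follows that $\mathcal N(B_\gamma)\ge\mathcal N(B^{(t)})-K$. With
Eq.~(\ref{LW}) this gives $\mathcal N(B_\gamma)^2\ge(1-\eta)\ln t-K$. By
Eq.~(\ref{det}), $|d(\gamma)|\le Kt^{-1+\eta}$. The same argument applies to
$\gamma=\Pi$, which completes the proof of Eq.~(\ref{key}).

\section{Summing over length scales}

Controlling a projector by a local energy is a familiar step at a single scale
(see, e.g., Ref.~\cite{Capel}). Here we repeat it over all scales. Take any state
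and write $D=\langle D_x\rangle$. For $0<D\le1$, put $t_j=2^j$ and
$\omega_j=\langle Q_{t_j}(W-W_0)Q_{t_j}\rangle$. Equations (\ref{markov}) and
(\ref{key}), with the Cauchy-Schwarz inequality, give
\begin{align*}
|\langle W\rangle-W_0-\omega_0|&\le K\sqrt D,\qquad
|\omega_j|\le Kt_j^{-1+\eta},\\
|\omega_j-\omega_{j+1}|&\le Kt_j^{-1+\eta}\langle1-Q_{t_{j+1}}\rangle^{1/2}
\le Kt_j^{2\eta}\sqrt D .
\end{align*}
We sum up to the first $j$ with $t_j\ge D^{-1/2}$ and combine the four operators
$W$. The result is
\begin{equation}
|\langle O_x\rangle-C_0(r)|\le K\langle D_x\rangle^{1/2-\eta}.
\label{local}
\end{equation}
For $D>1$ this holds because $O_x$ is bounded. For $D=0$ it follows by letting
$j\to\infty$.

It remains to average over $x$. Fill $[0,\mathcal L]$ with adjacent independent
copies of the given state, where $\mathcal L$ is a multiple of $L$. Correlations
between different copies vanish by number conservation. The average of the
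operator (\ref{string}) over $0\le x\le\mathcal L$ is therefore exactly $C(r)$.

The mean square of $f_2(x)-f(e_x)$ is at most
$\int_{|k|>2k_2}\nu_2\,dk/2\pi\le K\mathcal E$, and the mean density is at most
$K$. By Cauchy-Schwarz, replacing the operator (\ref{string}) by $O_x$ changes the
average by at most $K\sqrt{\mathcal E}$.

Integrating $h_\pm$ over all $x\in\mathbb R$ gives $\varepsilon\Pi_\pm\int w$, and
$\Tr h_-=\int w\,\sum_a\int_{|k|<k_a}\varepsilon_a\,dk/2\pi$. Comparison with
Eq.~(\ref{E}) yields
\begin{equation}
\frac1{\mathcal L}\int_0^{\mathcal L}\langle D_x\rangle dx\le
\mathcal E\!\int\! w
+\frac1{\mathcal L}\int_{x\notin[0,\mathcal L]}\!\!\!\langle d\Gamma(h_-)\rangle dx .
\end{equation}
The one-body density matrix is at most $\one_{[0,\mathcal L]}$. The last integrand
is thus at most $\int_0^{\mathcal L}h_-(y,y)dy$, where $h_-(y,y)$ is an integrable
function of $y-x$. The last term therefore vanishes as $\mathcal L\to\infty$.
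Averaging Eq.~(\ref{local}) and using the concavity of $D^{1/2-\eta}$ proves
Eq.~(\ref{goal}).

\section{Finite interaction strength}

To prove Eq.~(\ref{finite}), we cut the gas into cells at an energy cost that does
not depend on $c$. We then apply fact (iii) in each cell. Let $\delta\le\delta_0$
and $0\le r\le R=\delta_0^{-1/2}$.

Choose windows $\Omega_j=[y_0+j\ell,\,y_0+j\ell+1]$, with spacing $\ell\ge2$. For a
configuration $X$ of the atoms and $y\in\Omega_j$, let $d_j(y;X)$ be the distance
from $y$ to the nearest atom or end of the window. Put
$\chi_j=d_j/(\int_{\Omega_j}d_j^2\,dy)^{1/2}$. The map
\[
\Psi(X)\mapsto\Psi(X)\prod_j\chi_j(y_j;X)
\]
is a measurement with outcomes $y_j\in\Omega_j$. It leaves the distribution of
positions unchanged. The new wave function vanishes whenever an atom sits at some
$y_j$. The points $y_j$, together with $0$ and $L$, thus divide the box into
hard-wall cells of length at most $\ell+1$. We write $H'_j$ and $N_j$ for the
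energy and atom number of a cell.

By the IMS localization formula \cite{IMS}, window $j$ raises the mean energy by
$\langle\sum_i\int|\partial_i\chi_j|^2dy\rangle$. Suppose that it contains $m_j$
atoms. Then $\sum_i|\partial_id_j|^2\le1$ almost everywhere, and
$\int d_j^2\,dy\ge1/[12(m_j+1)^2]$. An empty window costs nothing. Therefore
\begin{equation}
\sum_j\langle H'_j\rangle\le\langle H'\rangle+48\sum_j\langle m_j^2\rangle .
\label{IMS}
\end{equation}

First take $\ell=2$, and put $S=\sum_j\langle N_j^3\rangle$. Each window is covered
by two cells, so Cauchy-Schwarz gives $\sum_j\langle m_j^2\rangle\le K\sqrt{LS}$.
Equations (\ref{LT}) and (\ref{IMS}) imply $S\le K(L+\sqrt{LS})$. Hence $S\le KL$
and $\sum_j\langle m_j^2\rangle\le KL$ for every offset $y_0$.

Now return to the original state, take $\ell$ large, and choose $y_0$ uniformly in
$[0,\ell)$. By the bound just obtained, the mean cost in Eq.~(\ref{IMS}) is at most
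$KL/\ell$.

The cuts also have little effect on $C(r)$. Since
$b^\dagger b\le\psi_\downarrow^\dagger\psi_\downarrow$, we have
\begin{equation}
|\langle b^\dagger(x)b(x+r)\rangle|\le
\tfrac12[n_\downarrow(x)+n_\downarrow(x+r)].
\label{CS}
\end{equation}
Similarly, dropping the tails $|y|>1$ of $\varphi$ changes $C(r)$ by at most
$Ke^{-c/2}$. After this truncation, $b^\dagger(x)b(x+r)$ commutes with the
measurement unless $[x-1,x+r+1]$ meets a window. That happens with probability at
most $(R+3)/\ell$. Let $\mathcal O_j$ be $\int dx\,b^\dagger(x)b(x+r)$ restricted
to cell $j$. Then
\[
\Big|C(r)-\frac1L\sum_j\langle\mathcal O_j\rangle\Big|\le
K\Big(\frac{R+3}\ell+e^{-c/2}\Big).
\]

Next measure the atom numbers in each cell, and whether $H'_j\le\Lambda$. Call a
cell good if it is, and bad otherwise. By Eq.~(\ref{LT}), a bad cell has
$N_j\le K(\ell/\Lambda)^{2/3}H'_j$. The mean number of atoms in bad cells is thus
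at most $KL(\ell/\Lambda)^{2/3}$. The operator $\mathcal O_j$ conserves the atom
numbers and has norm at most $N_j$, as in Eq.~(\ref{CS}). By Cauchy-Schwarz,
compressing each $\mathcal O_j$ to its good subspace changes
$L^{-1}\sum_j\langle\mathcal O_j\rangle$ by at most $K(\ell/\Lambda)^{1/3}$.

Again by Eq.~(\ref{LT}), a nonempty good cell has a bounded atom number and a
length bounded away from zero. It also has $N_\uparrow\ge N_\downarrow$ once
$c^2>2\Lambda$. Fact (iii) therefore applies uniformly to these cells, of which
there are at most $N=L$. We map each of them into the two-gas model and empty the
bad cells. Emptying a cell does not raise the energy, because $H'_j\ge0$.

This produces a state of the two-gas model on $[0,L]$. Its correlations between
different cells vanish, since the numbers have been measured. Choose first $\ell$,
then $\Lambda$, and finally $c_0$ large, depending only on $\delta_0$ and $P$. For
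$c\ge c_0$, Eq.~(\ref{E}) shows that the new state has
$\mathcal E\le2e_0\delta_0$. Its correlation function differs from the original
$C(r)$ by at most $\delta_0$ for $r\le R$. Equation (\ref{goal}) now gives
Eq.~(\ref{finite}).

\end{document}
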